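\documentclass[12pt,oneside]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}
\usepackage{hyperref}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\QCoh}{QCoh}
\DeclareMathOperator{\thick}{thick}
\DeclareMathOperator{\inj}{inj}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\id}{id}
\newcommand{\Dim}{\mathcal{D}^{\mathrm{im}}}
\newcommand{\Dperf}{\mathcal{D}^{\mathrm{perf}}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\hO}{\widehat{\mathcal{O}}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\bt}{\mathbf{t}}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
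\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\newtheorem{ex}[prop]{Example}
\newtheorem{remark}[prop]{Remark}
\newtheorem{notation}[prop]{Notation}

\title{Immaculate complexes determine Noetherian Schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Goodbody showed that the category of immaculate complexes over a locally Noetherian scheme detects regularity, and the dimension of a regular scheme. We prove that this triangulated category determines a Noetherian scheme up to isomorphism. More generally, there is a fully faithful exact functor between the immaculates over two Noetherian schemes if and only if there is a flat monomorphism between the schemes. Without quasicompactness reconstruction fails, and we determine exactly what the category remembers. We also show that a locally Noetherian scheme is regular if and only if its immaculates admit a bounded $t$-structure, and that the least homological dimension of such a $t$-structure is the Krull dimension.
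\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A Noetherian scheme is determined by its Abelian category of quasicoherent sheaves \cite{Gab62}. Triangulated categories usually remember less. An Abelian variety and its dual have the same perfect complexes \cite{Muk81}, and the reconstruction theorem of \cite{BO01} requires the canonical or anticanonical bundle to be ample. This article concerns a triangulated category for which no geometric hypothesis of this kind is needed.

Let $X$ be a locally Noetherian scheme and $\inj(X)$ the category of its indecomposable injective quasicoherent sheaves. Goodbody \cite{Goo26} introduced the category $\Dim(X)$ of immaculate complexes, whose objects are the bounded complexes with each term a finite direct sum of objects of $\inj(X)$. The main theorem of that paper \cite[Theorem 1.1]{Goo26} says that $X$ is regular of dimension at most $n$ precisely when $\Dim(X)=\thick_n(\inj(X))$, that is, when $\inj(X)$ generates using at most $n$ cones. Although this criterion refers to a chosen set of generators, it is also shown that a DG-equivalence $\Dim(X)\simeq\Dim(Y)$ preserves regularity and the dimension of a regular scheme \cite[Theorem 10.4]{Goo26}. If both schemes are affine, it forces them to be isomorphic \cite[Corollary 11.4]{Goo26}. Question 11.10 of \cite{Goo26} asks when this happens in general, and Remark 11.11 there expresses the expectation that it does not always happen. Our first result is that it does for all Noetherian schemes.

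\begin{theorem}[Theorem \ref{reconstruction}]\label{introrecon}
Let $X$ and $Y$ be Noetherian schemes. Then $\Dim(X)$ and $\Dim(Y)$ are equivalent as triangulated categories if and only if $X\cong Y$.
\end{theorem}

The schemes need not be regular, reduced, separated or finite-dimensional, and no enhancement is used. We deduce this from a description of what a fully faithful functor can do to the indecomposable injectives. We write $E(x)$ for the one corresponding to $x\in X$.

\begin{theorem}[Theorems \ref{mainthm} and \ref{flatmono}]\label{introff}
Let $X$ and $Y$ be Noetherian schemes and $F\colon\Dim(X)\to\Dim(Y)$ a fully faithful exact functor. Then there are a flat monomorphism $f\colon X\to Y$ and a locally constant function $n\colon X\to\mathbb{Z}$ such that
\[
F(E(x))\simeq\Sigma^{n(x)}E(f(x))\quad\text{for all }x\in X.
\]
Every flat monomorphism arises in this way.
\end{theorem}

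In particular the generators in \cite[Theorem 1.1]{Goo26} are intrinsic to the category, up to shift. For perfect complexes on smooth proper varieties, a fully faithful functor implies an inequality of dimensions \cite{Ola21}. For the immaculates it identifies every local ring of $X$ with a local ring of $Y$.

It is natural to ask for Theorem \ref{introrecon} in the locally Noetherian generality of \cite{Goo26}. This turns out to be false, and the correct statement is the following.

\begin{theorem}[Theorem \ref{classification} and Example \ref{counterexample}]
Let $X$ and $Y$ be locally Noetherian schemes. Then $\Dim(X)\simeq\Dim(Y)$ if and only if there is a bijection $f\colon X\to Y$ preserving and reflecting specialisation, together with isomorphisms $\cO_{Y,f(x)}\cong\cO_{X,x}$ compatible with localisation. There is a separated, regular, non-quasicompact scheme $Y$ with $\Dim(Y)\simeq\Dim(\Spec\mathbb{Z})$.
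\end{theorem}

We then return to regularity and dimension, and give criteria which do not single out the injectives. Part (1) below answers a question in \cite[Remark 7.12 (4)]{Goo26}. For perfect complexes over finite-dimensional Noetherian schemes, the corresponding statement is due to Smith \cite{Smi22} in the affine case and to Neeman \cite{Nee24} in general; see also \cite{BCMPZ24}. The support of an immaculate complex is the finite set of points whose injectives occur in its minimal model (Definition \ref{suppdefn}).

\begin{theorem}[Theorem \ref{regularity}]
Let $X$ be a locally Noetherian scheme.
\begin{enumerate}
\item $X$ is regular if and only if $\Dim(X)$ admits a bounded $t$-structure.
\item For $n\geq0$ the following are equivalent.
\begin{enumerate}
\item $X$ is regular of dimension at most $n$.
\item $\Dim(X)$ admits a bounded $t$-structure of homological dimension at most $n$.
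\item $\Dim(X)=\thick_n(\mathcal{G})$ for some set $\mathcal{G}$ such that each point of $X$ lies in the support of only finitely many members of $\mathcal{G}$.
\end{enumerate}
\end{enumerate}
\end{theorem}

As in \cite{BO01}, our reconstruction starts by studying objects which behave like points. The difficulty is that a finite subset of $X$ need not lie in an affine open, so there may be no non-constant functions acting on a given immaculate complex. The key step, Lemma \ref{keylemma}, produces a substitute. If $\Hom(M,\Sigma M)=0$, then $M$ has an endomorphism which vanishes at a chosen maximal point of its support and is invertible at all the others. Once the points have been matched, the local rings are recovered as centres, following \cite{Gab62} and \cite[Section 11]{Goo26}.

Section \ref{suppsec} sets up supports. Section \ref{rigidsec} studies complexes without self-extensions, and Sections \ref{ffsec} and \ref{reconsec} apply this to functors and to reconstruction. Section \ref{regsec}, on regularity, depends only on Section \ref{suppsec}. In Section \ref{hhsec} we show that the Hochschild cohomology of $\inj(X)$ differs from that of $X$ for every smooth projective curve, which disproves \cite[Conjecture 11.8]{Goo26}.

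\section{Supports of Immaculate complexes}\label{suppsec}

All schemes in this article are locally Noetherian.

\begin{notation}
For points $x,y\in X$ we write $x\preceq y$ if $y\in\overline{\{x\}}$, and $x\prec y$ if in addition $x\neq y$. Maximal elements of subsets of $X$ are taken with respect to this order. We identify $X_y=\Spec\cO_{X,y}$ with $\{x\in X\mid x\preceq y\}$. We let $\fm_x$ be the maximal ideal of $\cO_{X,x}$, $k(x)$ its residue field and $E_x$ an injective hull of $k(x)$ over $\cO_{X,x}$. Finally $\Hom^*(M,N)=\bigoplus_i\Hom(M,\Sigma^iN)$.
\end{notation}

We use the following facts from \cite{Mat58} and \cite[II.7]{Har66}; see also \cite[Section 2]{Goo26}.

\begin{theorem}\label{matlis}
Let $x,y\in X$.
\begin{enumerate}
\item The $\cO_{X,x}$-module $E_x$ is an Artinian injective cogenerator, each of its elements is killed by a power of $\fm_x$, and its endomorphism ring is $\hO_{X,x}$.
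\item The skyscraper sheaves $E(x)$, with value $E_x$ on opens containing $x$, are exactly the indecomposable injectives of $\QCoh(X)$. Every injective is a direct sum of these.
\item $\Hom(E(x),E(y))=\Hom_{\cO_{X,y}}(E_x,E_y)$ if $x\preceq y$, and this group is non-zero. It vanishes if $x\not\preceq y$.
\end{enumerate}
\end{theorem}

If $\Spec A$ is an affine open of $X$ or is of the form $X_y$, then the full subcategory of $\inj(X)$ on the points of $\Spec A$ is $\inj(\Spec A)$. In particular it is $A$-linear. Morphisms in $\cD(\QCoh(X))$ into a bounded below complex of injectives are homotopy classes of chain maps. So we may view $\Dim(X)$ as the bounded homotopy category of finite sums of the $E(x)$.

For such a finite sum $I$, let $\Gamma_xI$ be the skyscraper at $x$ whose value is the $\fm_x$-power torsion in the stalk $I_x$. This additive functor fixes $E(x)$ and kills $E(z)$ for $z\neq x$. Applying it termwise gives an exact endofunctor $\Gamma_x$ of $\Dim(X)$. Applying $\Hom(E(x),\Gamma_x-)$ termwise gives an exact functor
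\[
P_x\colon\Dim(X)\to\Dperf(\hO_{X,x}).
\]
By Theorem \ref{matlis} (1), $P_x$ restricts to an equivalence on the complexes whose terms are sums of copies of $E(x)$.

\begin{defn}\label{suppdefn}
The support of an immaculate complex $M$ is the finite set
\[
\supp M=\{x\in X\mid P_xM\not\simeq0\}.
\]
We say $M$ is minimal if the differential of $k(x)\otimes P_xM$ is zero for every $x$.
\end{defn}

\begin{lemma}\label{minimal}
Every immaculate complex is isomorphic in $\Dim(X)$ to a minimal one. If $M$ is minimal, then $E(x)$ occurs in $M$ if and only if $x\in\supp M$. A morphism $\phi$ is invertible if and only if $H^*(k(x)\otimes P_x\phi)$ is bijective for every $x$.
\end{lemma}

\begin{proof}
If $M$ is not minimal, then some component $E(x)\to E(x)$ of its differential is invertible. Gaussian elimination removes these two summands without changing the homotopy type, and this process terminates. If $M$ is minimal and $E(x)$ occurs in $M$, then $H^*(k(x)\otimes P_xM)\neq0$. This gives the second claim, and the third follows by considering a minimal model of the cone of $\phi$.
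\end{proof}

The triangle in the next lemma is a case of \cite[Lemma 9.1 and Remark 9.2]{Goo26}.

\begin{lemma}\label{triangle}
Let $M$ be minimal and $y$ a maximal element of $\supp M$. Then $L=\Gamma_yM$ is a subcomplex of $M$, the quotient $N=M/L$ has support $\supp M\setminus\{y\}$, and there is a triangle
\begin{equation}\label{tri}
L\xrightarrow{\iota}M\xrightarrow{\pi}N\xrightarrow{\delta}\Sigma L.
\end{equation}
We have $\Hom^*(L,N)=0$, and there is a $t\in\fm_y$ whose action on $L$ induces an automorphism of $\Hom^*(N,L)$.
\end{lemma}

\begin{proof}
By maximality and Theorem \ref{matlis} (3), there are no non-zero maps from $E(y)$ to the other indecomposable injectives occurring in $M$. This proves everything except the existence of $t$. By prime avoidance, choose $t\in\fm_y$ outside the finitely many primes of $\cO_{X,y}$ corresponding to points $z\prec y$ of $\supp M$. For $z\in\supp N$, the group $\Hom(E(z),E(y))$ is either zero or equal to $\Hom_{\cO_{X,y}}(E_z,E_y)$, and in the second case $t$ is invertible on $E_z$. So $t$ is invertible on the Hom complex from $N$ to $L$.
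\end{proof}

We need a weak form of the fact that endomorphism rings of immaculate complexes are semilocal. See \cite{FH05} for results of this type about objects of Grothendieck categories.

\begin{lemma}\label{monic}
Let $a$ be an endomorphism of $N\in\Dim(X)$. There is a monic polynomial $g\in\mathbb{Z}[\xi]$ of positive degree such that $g(a)$ is invertible.
\end{lemma}

\begin{proof}
The vector spaces $H^*(k(x)\otimes P_xN)$ are finite-dimensional and almost all zero. So $a$ has only finitely many eigenvalues on them, lying in algebraic closures of the fields $k(x)$. For each eigenvalue $\lambda$ which is a root of some monic integer polynomial, choose such a polynomial $g_\lambda$, and let $g=1+\xi\prod g_\lambda$. Then $g$ takes the value $1$ at these eigenvalues. It does not vanish at the others, since it is monic. Now apply Lemma \ref{minimal}.
\end{proof}

The centre of a preadditive category is the ring of natural endomorphisms of its identity functor. The following is a case of \cite[Lemma 11.1]{Goo26}, and we recall the proof.

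\begin{lemma}\label{centre}
For a commutative Noetherian ring $A$, the natural map from $A$ to the centre of $\inj(\Spec A)$ is an isomorphism.
\end{lemma}

\begin{proof}
It is injective since $A$ embeds in the product of its completed local rings. Let $c=(c_z)$ be central, and let it act diagonally on direct sums of the modules $E_z$. A map between two such sums is determined by its matrix entries, so it commutes with $c$. Choose an exact sequence $0\to A\to I^0\to I^1$ with $I^0$ and $I^1$ of this form. Then $c$ preserves $A\subseteq I^0$, and so $c(1)=a$ for some $a\in A$. Any $e\in E_z$ is the image of $1$ under a map $I^0\to E_z$. Hence $c_z(e)=ae$.
\end{proof}

\section{Complexes without Self-extensions}\label{rigidsec}

In this section we work over a scheme $Y$ and study immaculate complexes which have the same graded endomorphism ring as an indecomposable injective.

\begin{lemma}\label{keylemma}
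Let $M\in\Dim(Y)$ be minimal with $\Hom(M,\Sigma M)=0$, and let $y$ be maximal in $\supp M$. Then the triangle \eqref{tri} has an endomorphism
\[
\begin{tikzcd}
L\arrow[r,"\iota"]\arrow[d,"u"]&M\arrow[r,"\pi"]\arrow[d,"\phi"]&N\arrow[r,"\delta"]\arrow[d,"v"]&\Sigma L\arrow[d,"\Sigma u"]\\
L\arrow[r,"\iota"]&M\arrow[r,"\pi"]&N\arrow[r,"\delta"]&\Sigma L
\end{tikzcd}
\]
in which $u\in\fm_y\End(L)$ and $v$ is invertible.
\end{lemma}

\begin{proof}
The ring $\Lambda=\End(L)$ is a module-finite $\hO_{Y,y}$-algebra, so $\fm_y\Lambda$ lies in its Jacobson radical. We regard $\Hom(N,\Sigma L)$ as a $\Lambda$-$\End(N)$-bimodule and claim that
\begin{equation}\label{span}
\Hom(N,\Sigma L)=\Lambda\delta+\delta\End(N).
\end{equation}
Let $w\colon N\to\Sigma L$. The composite $(\Sigma\iota)w\pi\colon M\to\Sigma M$ vanishes, so $w\pi=\delta b$ for some $b\colon M\to N$. As $\Hom(L,N)=0$, we have $b=a\pi$ for some $a\in\End(N)$. Then $(w-\delta a)\pi=0$, and so $w-\delta a\in\Lambda\delta$. This proves \eqref{span}.

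Take $t\in\fm_y$ as in Lemma \ref{triangle}. By \eqref{span} we can write $t^{-1}\delta=p\delta+\delta a$ with $p\in\Lambda$ and $a\in\End(N)$. Thus $(1-tp)\delta=t\delta a$. Setting $s=t(1-tp)^{-1}\in\fm_y\Lambda$, we get $\delta=s\delta a$ and hence
\[
\delta=s^j\delta a^j\quad\text{for all }j\geq0.
\]
By Lemma \ref{monic} there is a polynomial $g=\xi^d+c_1\xi^{d-1}+\dots+c_d$ with integer coefficients and $d\geq1$ such that $g(a)$ is invertible. The last display gives
\[
s^d\delta g(a)=h\delta,\quad\text{where }h=1+c_1s+\dots+c_ds^d.
\]
The element $h$ is a unit of $\Lambda$. So $u=h^{-1}s^d$ and $v=g(a)^{-1}$ satisfy $u\delta=\delta v$, and they extend to a morphism of triangles.
\end{proof}

\begin{defn}
An immaculate complex $M$ is local if $\Hom(M,\Sigma^iM)=0$ for $i\neq0$ and $\End(M)$ is a commutative Noetherian complete local ring.
\end{defn}

Each $E(y)$ is local, but there are other examples. If $R$ is a complete discrete valuation ring with fraction field $K$, then $R\simeq(K\to K/R)$ is local and is supported at both points.

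\begin{prop}\label{apex}
Let $M\in\Dim(Y)$ be local. Then $\supp M$ has a greatest element $y$. Moreover $\Gamma_yM\simeq\Sigma^nE(y)$ for some $n$, and the functor $\Gamma_y$ induces an isomorphism $\End(M)\cong\hO_{Y,y}$.
\end{prop}

\begin{proof}
Assume $M$ is minimal. Let $y$ be any maximal element of $\supp M$ and take $(u,\phi,v)$ as in Lemma \ref{keylemma}. Since $\Hom^*(L,N)=0$, composition with $\iota$ identifies $\Hom^*(L,L)$ with $\Hom^*(L,M)$. So \eqref{tri} gives a long exact sequence
\[
\Hom(N,\Sigma^iM)\to\Hom(M,\Sigma^iM)\xrightarrow{\Gamma_y}\Hom(L,\Sigma^iL)\to\Hom(N,\Sigma^{i+1}M).
\]
Write its terms as $C^i\to A^i\to H^i\to C^{i+1}$. It is a sequence of $\mathbb{Z}[\xi]$-modules, where $\xi$ acts by precomposition with $v$, $\phi$ and $u$ on $C^i$, $A^i$ and $H^i$ respectively. We make three observations.
\begin{enumerate}
\item $\xi$ is bijective on $C^i$, since $v$ is invertible.
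\item $H^i$ is $\xi$-adically separated, since it is finitely generated over $\hO_{Y,y}$ and $\xi^jH^i\subseteq\fm_y^jH^i$.
\item $A^i$ is $\xi$-adically separated and complete. Indeed $A^i=0$ for $i\neq0$, and $\phi$ lies in the maximal ideal of the complete local ring $A^0$ because $\Gamma_y\phi=u$ is not invertible.
\end{enumerate}
By (1) and (3) the maps $C^i\to A^i$ vanish, so there are exact sequences
\[
0\to A^i\to H^i\to C^{i+1}\to0.
\]
By (1), $H^i=A^i+\xi H^i$. Given $h\in H^i$, we can therefore find $a_0,a_1,\ldots\in A^i$ with $h-\sum_{j<m}\xi^ja_j\in\xi^mH^i$ for all $m$. The series $\sum\xi^ja_j$ converges in $A^i$ by (3), and its sum is $h$ by (2). Hence
\[
\Gamma_y\colon\Hom^*(M,M)\xrightarrow{\sim}\Hom^*(L,L).
\]

Now $P=P_yM$ is a non-zero minimal complex of finite free $\hO_{Y,y}$-modules with no self-extensions. We use the standard argument for tilting complexes over a local ring (cf.\ \cite{RZ03}). Let $P^l$ and $P^m$ be its first and last non-zero terms. A map $P^l\to P^m$ which is non-zero modulo $\fm_y$ defines a chain map $P\to\Sigma^{m-l}P$, and by minimality this is not null-homotopic. So $l=m$. Since $\End(P)$ is local, $P^l$ has rank one. Thus $L\simeq\Sigma^{-l}E(y)$ and $\End(M)\cong\hO_{Y,y}$.

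Suppose $z\neq y$ is another maximal element of $\supp M$. By what we have proved, $\Gamma_z\colon\End(M)\to\End(\Gamma_zM)$ is an isomorphism. As $\Gamma_zL=0$, the map $\Gamma_z\phi$ is conjugate to $\Gamma_zv$, which is invertible. So $\phi$ is invertible, a contradiction. Hence $y$ is the only maximal element of the finite set $\supp M$.
\end{proof}

We call the point $y$ of Proposition \ref{apex} the apex of $M$. Since $\supp M\subseteq Y_y$, the ring $\cO_{Y,y}$ acts on a minimal model of $M$. The resulting map $\cO_{Y,y}\to\End(M)\cong\hO_{Y,y}$ is the completion map.

\begin{lemma}\label{twohoms}
Let $M$ be local with apex $y$ and let $W\in\Dim(Y)$.
\begin{enumerate}
\item If $y$ specialises to no point of $\supp W$, then some non-unit of $\End(M)$ acts bijectively on $\Hom(M,W)$.
\item If $y\in\supp W$, then $\Hom^*(W,M)\neq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Assume $M$ and $W$ are minimal. In case (1) we have $\Hom^*(L,W)=0$, so $\pi$ induces an isomorphism $\Hom(N,W)\cong\Hom(M,W)$. This identifies the action of the automorphism $v$ from Lemma \ref{keylemma} with that of the non-unit $\phi$.

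For (2), choose $t\in\fm_y$ outside the primes corresponding to the points $z\prec y$ of $\supp M\cup\supp W$. Multiplication by $t$ is a chain endomorphism of $M$ which is invertible on $N$. So its cone is isomorphic to a shift of the cone $C$ of $t\colon E(y)\to E(y)$. Suppose $\Hom^*(W,M)=0$. Then $\Hom^*(W,C)=0$.

The summands $E(z)$ of $W$ with $y\prec z$ form a subcomplex $W''$, and those with $y\preceq z$ form a subcomplex $W'$. We have $W'/W''=\Gamma_yW$. By the choice of $t$, $\Hom^*(E(z),C)=0$ for all $z\in\supp W\setminus\{y\}$. Therefore
\[
\Hom^*(\Gamma_yW,C)\cong\Hom^*(W',C)\cong\Hom^*(W,C)=0.
\]
This means that $t$ is bijective on the finitely generated $\hO_{Y,y}$-module $\Hom^*(P_yW,\hO_{Y,y})$. By Nakayama's Lemma this module is zero. So $P_yW\simeq0$, contradicting $y\in\supp W$.
\end{proof}

\section{Fully Faithful Functors}\label{ffsec}

We now classify the maps on points and local rings which come from fully faithful functors. The following definition does not ask for continuity.

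\begin{defn}\label{stalkwise}
A stalkwise embedding $X\to Y$ consists of an injective map of sets $f\colon X\to Y$ and ring isomorphisms $\varphi_x\colon\cO_{Y,f(x)}\to\cO_{X,x}$ such that for every $x\in X$,
\begin{enumerate}
\item the bijection $\Spec(\varphi_x)\colon X_x\to Y_{f(x)}$ is the restriction of $f$, and
\item for every $z\preceq x$, the map $\varphi_z$ is the localisation of $\varphi_x$ at $z$.
\end{enumerate}
It is a stalkwise isomorphism if $f$ is bijective.
\end{defn}

For a stalkwise embedding, $f(X)$ is closed under generalisation, and $z\preceq x$ if and only if $f(z)\preceq f(x)$. The inverse of a stalkwise isomorphism is a stalkwise isomorphism.

\begin{theorem}\label{mainthm}
Let $X$ and $Y$ be locally Noetherian schemes and $F\colon\Dim(X)\to\Dim(Y)$ a fully faithful additive functor with $F\Sigma\simeq\Sigma F$. Then there are a stalkwise embedding $(f,\varphi)\colon X\to Y$ and a locally constant function $n\colon X\to\mathbb{Z}$ such that
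\[
F(E(x))\simeq\Sigma^{n(x)}E(f(x))\quad\text{for all }x\in X.
\]
If $F$ is an equivalence, then $f$ is bijective.
\end{theorem}

Note that $F$ is not required to preserve triangles. Fix $F$ and let $T(x)$ be a minimal model of $F(E(x))$. It is local, and we let $f(x)$ be its apex. Proposition \ref{apex} gives ring isomorphisms
\[
\theta_x\colon\hO_{Y,f(x)}\cong\End(T(x))\cong\End(E(x))=\hO_{X,x}.
\]

\begin{lemma}\label{order}
Let $x,z\in X$.
\begin{enumerate}
\item If $z\preceq x$, then $f(z)\preceq f(x)$.
\item If $f(z)\in\supp T(x)$, then $x\preceq z$.
\item The map $f$ is injective.
\end{enumerate}
\end{lemma}

\begin{proof}
If $z\preceq x$, then $H=\Hom(T(z),T(x))\cong\Hom_{\cO_{X,x}}(E_z,E_x)$ is non-zero. A non-unit $\phi\in\End(E_z)$ is locally nilpotent on $E_z$, so $\bigcap_jH\phi^j=0$ and $\phi$ is not surjective on $H$. By Lemma \ref{twohoms} (1), $f(z)$ specialises to a point of $\supp T(x)$, and therefore to $f(x)$. This proves (1).

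If $f(z)\in\supp T(x)$, then $\Hom^*(E(x),E(z))\cong\Hom^*(T(x),T(z))\neq0$ by Lemma \ref{twohoms} (2). So $x\preceq z$. Finally if $f(x)=f(z)$, then (2) gives $x\preceq z$ and $z\preceq x$.
\end{proof}

\begin{lemma}\label{localrings}
Each $\theta_x$ restricts to an isomorphism $\varphi_x\colon\cO_{Y,f(x)}\to\cO_{X,x}$, and $(f,\varphi)$ is a stalkwise embedding.
\end{lemma}

\begin{proof}
Fix $x$ and let $A=\cO_{X,x}$ and $B=\cO_{Y,f(x)}$. For $z\in X_x$, the complex $T(z)$ is supported in $Y_{f(x)}$ by Lemma \ref{order} (1). So $B$ acts on these complexes, commuting with all morphisms between them. As $F$ is fully faithful, this gives a ring map from $B$ to the centre of $\inj(X_x)$, which is $A$ by Lemma \ref{centre}. Call it $\varphi_x$. By construction the square
\[
\begin{tikzcd}
B\arrow[r,"\varphi_x"]\arrow[d]&A\arrow[d]\\
\hO_{Y,f(z)}\arrow[r,"\theta_z"]&\hO_{X,z}
\end{tikzcd}
\]
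commutes for every $z\in X_x$. Taking preimages of the maximal ideal shows that $\Spec(\varphi_x)$ sends $z$ to $f(z)$. The square also shows that the localisation of $\varphi_x$ at $z$ is the restriction of $\theta_z$, and so equals $\varphi_z$. It remains to prove that $\varphi_x$ is bijective.

Each $\varphi_z$ is a local homomorphism whose completion is the isomorphism $\theta_z$. Hence it is faithfully flat and induces an isomorphism
\begin{equation}\label{fibre}
k(f(z))\cong\cO_{X,z}/\fm_{f(z)}\cO_{X,z}.
\end{equation}
In particular $\varphi_x$ is injective, its cokernel $Q$ is a flat $B$-module, and $\Spec(\varphi_x)$ is surjective. Let $\fq$ be a prime of $B$. Since $f$ is injective, exactly one $z\in X_x$ lies over $\fq$. So the fibre ring $A\otimes_Bk(\fq)$ is local and equals the right hand side of \eqref{fibre}. Therefore $Q\otimes_Bk(\fq)=0$. By flatness $Q\otimes_BB/\fq$ embeds in this module, so it vanishes too. As $B$ has a finite filtration with factors of the form $B/\fq$, we conclude that $Q=0$.
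\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm}]
Let $w\in\supp T(x)$. Then $w\preceq f(x)$, so by Lemma \ref{localrings} we have $w=f(z)$ for some $z\preceq x$. Lemma \ref{order} (2) forces $z=x$. Thus $\supp T(x)=\{f(x)\}$, and $T(x)\simeq\Sigma^{n(x)}E(f(x))$ for some integer $n(x)$ by Proposition \ref{apex}.

If $z\preceq x$, then $\Hom(T(z),T(x))\neq0$, and so $n(z)=n(x)$. Hence $n$ is constant on irreducible components. These form a locally finite closed cover, so $n$ is locally constant.

Suppose $F$ is an equivalence and let $y\in Y$. Applying the above to a quasi-inverse gives $E(y)\simeq\Sigma^mF(E(x))$ for some $x$ and $m$. Therefore $y=f(x)$.
\end{proof}

The converse is formal.

\begin{prop}\label{converse}
A stalkwise embedding $(f,\varphi)\colon X\to Y$ gives rise to a fully faithful exact functor $\Dim(X)\to\Dim(Y)$ sending $E(x)$ to $E(f(x))$. This functor is induced by a DG-functor, and it is an equivalence if $f$ is bijective.
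\end{prop}

\begin{proof}
Choose isomorphisms $\alpha_x\colon E_x\to E_{f(x)}$ which are linear over $\cO_{Y,f(x)}$, acting on the source via $\varphi_x$. For $z\preceq x$, Definition \ref{stalkwise} (2) shows that $g\mapsto\alpha_xg\alpha_z^{-1}$ is a bijection
\[
\Hom_{\cO_{X,x}}(E_z,E_x)\to\Hom_{\cO_{Y,f(x)}}(E_{f(z)},E_{f(x)}).
\]
If $z\not\preceq x$, then $f(z)\not\preceq f(x)$. By Theorem \ref{matlis} (3) we obtain a fully faithful additive functor $\inj(X)\to\inj(Y)$, which is an equivalence if $f$ is bijective. Extend it to finite sums and then to bounded complexes.
\end{proof}

\section{Reconstruction}\label{reconsec}

Theorem \ref{mainthm} and Proposition \ref{converse} immediately give the classification of locally Noetherian schemes up to equivalence of their immaculates.

\begin{theorem}\label{classification}
The following are equivalent for locally Noetherian schemes $X$ and $Y$.
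\begin{enumerate}
\item There is a stalkwise isomorphism $X\to Y$.
\item $\Dim(X)$ and $\Dim(Y)$ are quasi-equivalent as DG-categories.
\item $\Dim(X)$ and $\Dim(Y)$ are equivalent as triangulated categories.
\item There is an additive equivalence $\Dim(X)\simeq\Dim(Y)$ commuting with $\Sigma$.
\end{enumerate}
\end{theorem}

In particular $\Dim(X)$ determines $\dim X$ whether or not $X$ is regular, and it determines every property of $X$ defined in terms of local rings. To recover the topology we need quasicompactness.

\begin{lemma}\label{continuity}
Every flat monomorphism $X\to Y$ is a stalkwise embedding. If $Y$ is Noetherian, then every stalkwise embedding $X\to Y$ comes from a flat monomorphism.
\end{lemma}

\begin{proof}
A flat monomorphism is injective on points. Its maps on local rings are faithfully flat epimorphisms of rings, and hence isomorphisms. This proves the first claim.

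Let $(f,\varphi)$ be a stalkwise embedding with $Y$ Noetherian. Every closed subset of $Y$ is a finite union of sets $\overline{\{y\}}$. The preimage of $\overline{\{y\}}$ is $\overline{\{x\}}$ if $y=f(x)$. It is empty if $y\notin f(X)$, since $f(X)$ is closed under generalisation. So $f$ is continuous.

Let $V\subseteq Y$ be open and $b\in\cO_Y(V)$. The germs $\varphi_x(b_{f(x)})$ for $x\in f^{-1}(V)$ are compatible with localisation. So they define an element of the centre of $\inj(U)$ for each affine open $U\subseteq f^{-1}(V)$. By Lemma \ref{centre} they are the germs of a unique section of $\cO_X(U)$, and these sections glue. This makes $f$ a morphism of locally ringed spaces with stalk maps $\varphi_x$. An injective morphism of schemes which is an isomorphism on all local rings is a flat monomorphism.
\end{proof}

\begin{theorem}\label{flatmono}
Let $X$ be locally Noetherian and $Y$ Noetherian. The stalkwise embedding associated to a fully faithful exact functor $\Dim(X)\to\Dim(Y)$ is a flat monomorphism of schemes. Conversely, for every flat monomorphism $f\colon X\to Y$ there is a fully faithful exact functor sending each $E(x)$ to $E(f(x))$.
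\end{theorem}

\begin{proof}
Combine Theorem \ref{mainthm}, Proposition \ref{converse} and Lemma \ref{continuity}.
\end{proof}

\begin{theorem}\label{reconstruction}
Noetherian schemes $X$ and $Y$ satisfy the conditions of Theorem \ref{classification} if and only if they are isomorphic.
\end{theorem}

\begin{proof}
By Lemma \ref{continuity}, a stalkwise isomorphism and its inverse are both morphisms of schemes. The converse is clear.
\end{proof}

\begin{cor}
Let $X$ and $Y$ be of finite type over a field $k$. There is a $k$-linear fully faithful exact functor $\Dim(X)\to\Dim(Y)$ if and only if $X$ is isomorphic over $k$ to an open subscheme of $Y$. There is a $k$-linear exact equivalence if and only if $X\cong Y$ over $k$.
\end{cor}

\begin{proof}
If $F$ is $k$-linear, then so are the $\theta_x$, and hence $f$ is a morphism over $k$. A flat monomorphism which is locally of finite presentation is an open immersion \cite[Th\'eor\`eme 17.9.1]{EGA}, and it is an isomorphism if it is surjective. Conversely, for an open immersion over $k$ the functor of Proposition \ref{converse} is $k$-linear.
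\end{proof}

\begin{ex}\label{counterexample}
Let $Y$ be obtained by gluing the schemes $\Spec\mathbb{Z}_{(p)}$, for all primes $p$, along their common open point $\Spec\mathbb{Q}$. This is a well-known construction; see \cite{Fer22} for its version for curves. The natural map $Y\to\Spec\mathbb{Z}$ is bijective and is an isomorphism on all local rings. So it is a monomorphism, $Y$ is separated and regular, and
\[
\Dim(Y)\simeq\Dim(\Spec\mathbb{Z})
\]
by Proposition \ref{converse}. However every quasicompact subset of $Y$ is finite, so there is no injective morphism $\Spec\mathbb{Z}\to Y$. Thus Theorem \ref{reconstruction} fails if only one of the schemes is quasicompact, and Theorem \ref{flatmono} fails if $Y$ is only locally Noetherian.
\end{ex}

\begin{remark}
Theorem \ref{mainthm} describes the effect of $F$ on the objects $E(x)$ and on the local rings. We do not claim that $f$ and $n$ determine the functor $F$ itself.
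\end{remark}

\section{Regularity and Dimension without Chosen Generators}\label{regsec}

The homological dimension of a $t$-structure with heart $\mathcal{H}$ is the supremum of the integers $i$ such that $\Hom(H,\Sigma^iH')\neq0$ for some $H,H'\in\mathcal{H}$. In this section we prove the following.

\begin{theorem}\label{regularity}
Let $X$ be a locally Noetherian scheme.
\begin{enumerate}
\item $X$ is regular if and only if $\Dim(X)$ admits a bounded $t$-structure.
\item For $n\geq0$ the following are equivalent.
\begin{enumerate}
\item $X$ is regular of dimension at most $n$.
\item $\Dim(X)$ admits a bounded $t$-structure of homological dimension at most $n$.
\item $\Dim(X)=\thick_n(\mathcal{G})$ for some set $\mathcal{G}$ such that each point of $X$ lies in the support of only finitely many members of $\mathcal{G}$.
\end{enumerate}
\end{enumerate}
\end{theorem}

Some finiteness is needed in (c), since the set of all objects generates without any cones. We identify $\fm_x$-power torsion $\cO_{X,x}$-modules, such as $k(x)$, with the corresponding quasicoherent skyscraper sheaves. This identification is exact and fully faithful. All morphisms below are taken in $\cD(\QCoh(X))$.

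\begin{lemma}\label{koszul}
For each $x\in X$ there is a $K\in\Dim(X)$ with the following property. If $N\in\Dim(X)$ and $\Hom(K,\Sigma^jN)=0$ for all $j\leq0$, then $\Hom(k(x),N)=0$.
\end{lemma}

\begin{proof}
Let $K$ be the Koszul complex on a set of generators of $\fm_x$ with coefficients in $E(x)$. Its cohomology modules are Artinian and killed by $\fm_x$, so they are finite sums of copies of $k(x)$. The leftmost one is the socle of $E_x$, so they are not all zero. Shift $K$ so that its top non-zero cohomology is in degree $0$.

Suppose $\Hom(k(x),N)\neq0$. As $N$ is bounded below, there is a least $j\leq0$ with $\Hom(k(x),\Sigma^jN)\neq0$. The standard truncation $\tau_{<0}K$ is an iterated extension of objects $\Sigma^ik(x)$ with $i>0$, so $\Hom(\Sigma\tau_{<0}K,\Sigma^jN)=0$. Hence the non-zero group $\Hom(H^0(K),\Sigma^jN)$ embeds in $\Hom(K,\Sigma^jN)$.
\end{proof}

As in \cite{Nee24} and \cite{BCMPZ24}, we next truncate a sequence of approximations using the given $t$-structure. Working one point at a time removes the need for a generator.

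\begin{prop}\label{tregular}
If $\Dim(X)$ admits a bounded $t$-structure, then $X$ is regular.
\end{prop}

\begin{proof}
Let $(\cD^{\leq0},\cD^{\geq0})$ be the $t$-structure and $\bt_{\leq i}$, $\bt_{\geq i}$ its truncations. Fix $x\in X$ and take $K$ as in Lemma \ref{koszul}. After shifting the $t$-structure we can assume $K\in\cD^{\leq0}$. Then
\begin{equation}\label{vanish}
\Hom(k(x),N)=0\quad\text{for all }N\in\cD^{\geq1}.
\end{equation}
Choose $c\geq0$ with $E(x)\in\cD^{\geq-c}$.

Let $I$ be a minimal injective resolution of $k(x)$ over $\cO_{X,x}$. Its terms are finite sums of copies of $E(x)$, so the brutal truncations $I_m=\sigma_{\leq m}I$ are immaculate. There are triangles
\[
\Sigma^{-m-1}I^{m+1}\to I_{m+1}\to I_m\to\Sigma^{-m}I^{m+1}.
\]
For $m>c$ both outer terms lie in $\cD^{\geq1}$, and so $\bt_{\leq0}I_{m+1}\to\bt_{\leq0}I_m$ is invertible. Thus there is a single bounded complex of injectives $L$ with $L\simeq\bt_{\leq0}I_m$ for all $m>c$. By \eqref{vanish}, the augmentation $k(x)\to I_m$ becomes zero in $\bt_{\geq1}I_m$. So it factors through $L$.

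Choose $m>c$ with $L^m=0$. Then $\Hom(k(x),\Sigma^mL)=0$, so the map
\[
\Hom(k(x),\Sigma^mk(x))\to\Hom(k(x),\Sigma^mI_m)
\]
is zero. By minimality of $I$, this map is the identity of
\[
\Hom(k(x),I^m)=\Ext^m_{\cO_{X,x}}(k(x),k(x)).
\]
So this Ext group vanishes. Hence $k(x)$ has finite projective dimension and $\cO_{X,x}$ is regular.
\end{proof}

\begin{prop}\label{tdimension}
Every bounded $t$-structure on $\Dim(X)$ has homological dimension at least $\dim X$.
\end{prop}

\begin{proof}
By Proposition \ref{tregular}, $X$ is regular. Every point of $X$ specialises to a closed point \cite[Tag 02IL]{stacks}. So it is enough to fix a closed point $x$ and show that the homological dimension is at least $d=\dim\cO_{X,x}$.

The Koszul cochain complex $I$ on a regular system of parameters, with coefficients in $E(x)$, resolves $k(x)$. Hence $k(x)$ is immaculate and $P_x(k(x))\simeq\Sigma^{-d}k(x)$. For $z\neq x$ we have $\Hom(k(x),E(z))=0$ since $x$ is closed. We also have $\Hom^*(E(z),I)=0$, because one of the parameters acts invertibly on $\Hom(E(z),E(x))$ whenever this group is non-zero. If $N$ is minimal, then $\Gamma_xN$ is a subcomplex of $N$, and it follows that
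\begin{align*}
\Hom(N,k(x))&\cong\Hom(P_xN,\Sigma^{-d}k(x))\cong\Hom_{\hO_{X,x}}\bigl((P_xN)^d,k(x)\bigr),\\
\Hom(k(x),\Sigma^dN)&\cong\Hom\bigl(k(x),(\Gamma_xN)^d\bigr).
\end{align*}
Each of these groups is non-zero exactly when $E(x)$ occurs in $N^d$. Therefore
\begin{equation}\label{duality}
\Hom(N,k(x))\neq0\iff\Hom(k(x),\Sigma^dN)\neq0.
\end{equation}

Let $H_j$ be the $j$-th cohomology object of $k(x)$ for the given $t$-structure, and let $a$ be least with $H_a\neq0$. The truncation map $\Sigma^{-a}H_a\to k(x)$ is non-zero, so $\Hom(k(x),\Sigma^{d-a}H_a)\neq0$ by \eqref{duality}. Since $k(x)$ is a finite iterated extension of the $\Sigma^{-j}H_j$ with $j\geq a$, we get $\Hom(H_j,\Sigma^{d+j-a}H_a)\neq0$ for some $j\geq a$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{regularity}]
If $X$ is regular, then the standard $t$-structure restricts to $\Dim(X)$ by \cite[Theorem 7.9 (3)]{Goo26}, and the restriction is bounded. Together with Proposition \ref{tregular} this proves (1).

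If (a) holds, then $\QCoh(X)$ has global dimension at most $n$ \cite[Theorem 2.4]{Goo26}, so the standard $t$-structure satisfies (b). The converse is Propositions \ref{tregular} and \ref{tdimension}. By \cite[Theorem 1.1]{Goo26}, (a) implies (c) with $\mathcal{G}=\inj(X)$.

To see that (c) implies (a), we adapt the proof of \cite[Theorem 10.4]{Goo26}. The functor $P_x$ is exact and essentially surjective, and it kills all but finitely many members of $\mathcal{G}$. So $\Dperf(\hO_{X,x})=\thick_n(G)$ for a single object $G$. A Noetherian ring whose perfect complexes have a strong generator has finite global dimension \cite[Proposition 7.25]{Rou08}. The Rouquier dimension of the perfect complexes over a regular ring equals its Krull dimension \cite[Theorem A]{Let25}. Hence each $\hO_{X,x}$, and so each $\cO_{X,x}$, is regular of dimension at most $n$.
\end{proof}

\section{An Example: Hochschild Cohomology of Curves}\label{hhsec}

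In \cite{Goo26}, affine schemes are reconstructed from the zero-th Hochschild cohomology of the immaculates. Conjecture 11.8 there predicts that $HH^*_k(\inj(X))\simeq HH^*_k(X)$ for every separated scheme $X$ over a field $k$, where $HH^*_k(X)=\Ext^*_{X\times X}(\Delta_*\cO_X,\Delta_*\cO_X)$. Although $\inj(X)$ determines a Noetherian scheme $X$, this fails already in degree one.

\begin{prop}
Let $C$ be a smooth connected projective curve over a field $k$. Then $HH^1_k(\inj(C))$ is infinite-dimensional, whereas $HH^1_k(C)$ is finite-dimensional.
\end{prop}

\begin{proof}
The second claim holds because $C\times C$ is smooth and projective. For the first, recall that $HH^1$ of a $k$-linear category is the space of $k$-linear derivations modulo inner derivations. Let $\eta$ be the generic point and $K$ the function field, and let $x$ run over the closed points. Then $E_\eta=K$ and $E_x=K/\cO_{C,x}$.

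For $c=(c_x)\in\prod_xK$, define $D_c$ to be zero on endomorphisms and set $D_c(g)=g\circ c_x$ for $g\colon E(\eta)\to E(x)$. This is a derivation, since $\End(E(\eta))=K$ is commutative and there are no other non-zero morphisms. Suppose $D_c$ is inner. Then there are $a_\eta\in K$ and $a_x\in\hO_{C,x}$ with $g\circ c_x=a_x\circ g-g\circ a_\eta$ for all $g$. Taking $g$ to be the quotient map $K\to K/\cO_{C,x}$ and evaluating at $1$ gives $c_x+a_\eta\in\cO_{C,x}$. So $c_x\in\cO_{C,x}$ for all but finitely many $x$. Hence $HH^1_k(\inj(C))$ has the infinite-dimensional space
\[
\prod_x(K/\cO_{C,x})\Big/\bigoplus_x(K/\cO_{C,x})
\]
as a subquotient.
\end{proof}

\end{document}
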